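\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Heat}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}

\title{NP-hardness of recognizing chromatic polynomials\\ via rook theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Read (1968) and Wilf (1976) asks for a characterization of the chromatic polynomials of graphs. Many necessary conditions are known, concerning both coefficients and roots. We show that it is NP-hard to decide whether a given polynomial is chromatic, so no characterization can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The proof uses graphs made of two cliques joined along a board, and a recursion that is linear in one row of the board. It also shows that recognizing chromatic symmetric functions, and rook numbers of boards of given dimensions, is NP-hard. A related argument gives the same conclusion for $f$-vectors of flag complexes.

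\medskip\noindent\textbf{Keywords:} chromatic polynomials, rook numbers, NP-hardness, flag complexes
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices. Its chromatic polynomial, which goes back to Birkhoff~\cite{Bir}, counts the proper colorings of $G$ with $x$ colors. It can be written as
\begin{equation}\label{eq:P}
P_G(x)=\sum_{j\ge0} r_j\,(x)_{n-j},
\end{equation}
where $(x)_i=x(x-1)\cdots(x-i+1)$ and $r_j$ is the number of partitions of the vertices into $n-j$ independent sets. Read raised the following problem, and Wilf devoted a paper to it.

\begin{problem}[Read~\cite{Read}, Wilf~\cite{Wilf}]\label{prob:RW}
Find necessary and sufficient conditions for a polynomial to be the chromatic polynomial of a graph.
\end{problem}

Most of what is known consists of necessary conditions. The coefficients of $P_G$ alternate in sign by Whitney~\cite{Whi}, and their absolute values are log-concave by Huh~\cite{Huh}. There are no roots in $(1,32/27]$ by Jackson~\cite{Jac}. In the other direction, Cameron--Morgan~\cite{CM} and Bohn~\cite{Bohn} showed that every quadratic and every cubic algebraic integer, respectively, has an integer translate that is a root of a chromatic polynomial. Computing $P_G$ from $G$ is $\#\mathrm{P}$-hard~\cite{JVW}, but this does not bear on Problem~\ref{prob:RW}, where the polynomial is given and the graph is unknown. We know of no earlier hardness result for that problem.

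The graphs used by Bohn belong to \emph{rook theory}. Given a board $B\subseteq[p]\times[m]$, let $G(B)$ consist of a clique on the rows, a clique on the columns, and an edge from row $i$ to column $j$ for each cell $(i,j)\notin B$. For this graph, $r_j$ is the number of placements of $j$ non-attacking rooks on $B$. For Ferrers boards, Stanley--Stembridge~\cite{StSt} related the chromatic symmetric function of $G(B)$ to the hit numbers of $B$. Colmenarejo--Morales--Panova~\cite{CMP} gave new proofs of the $q$-analogues due to Guay-Paquet and Abreu--Nigro. They single out one color class, which reduces these identities to linear relations between the rook numbers of a board and those of its sub-boards.

Like~\cite{CMP}, we work with the graphs $G(B)$, and we use a relation of a similar kind. We single out one row of an arbitrary board, obtain a linear relation with the sub-boards (Corollary~\ref{cor:rec}), and solve it for that row. This constructs boards with prescribed rook numbers. It leads to our {\bf\em first main result}, a negative answer to Problem~\ref{prob:RW} in the sense of complexity theory. Polynomials are given by the full list of their coefficients, written in binary.

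\begin{theorem}\label{thm:main}
It is NP-hard to decide whether a given polynomial is the chromatic polynomial of a graph. It is even NP-hard to distinguish the polynomials $P_{G(B)}$ from those that are not the chromatic polynomial of any graph.
\end{theorem}

Thus no list of conditions that can be tested in polynomial time characterizes chromatic polynomials, unless $\mathrm{P}=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, failure to be chromatic cannot always be certified by a short, efficiently checkable obstruction. The same reduction applies to Stanley's chromatic symmetric function $X_G$~\cite{St95} and to rook numbers.

\begin{corollary}\label{cor:others}
The following problems are NP-hard.
\begin{enumerate}
\item[(a)] Given a symmetric function by its nonzero monomial coefficients, decide whether it equals $X_G$ for some graph $G$.
\item[(b)] Given $p$ and $m$ in unary and integers $r_0,\dots,r_p$, decide whether these are the rook numbers of a board in $[p]\times[m]$.
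\end{enumerate}
\end{corollary}

Another classical problem asks for a characterization of the $f$-vectors of flag complexes, or equivalently of independence polynomials; see~\cite{St96,Fro}. For arbitrary simplicial complexes, the Kruskal--Katona theorem gives an efficient test. Our {\bf\em second main result} shows that no such test should be expected in the flag case.

\begin{theorem}\label{thm:flag}
It is NP-hard to decide whether a given sequence is the $f$-vector of a flag complex, even if the number of vertices is given in unary.
\end{theorem}

We construct the boards in Section~\ref{sec:boards} and prove Theorem~\ref{thm:main} in Section~\ref{sec:red}. Theorem~\ref{thm:flag}, which does not involve boards, is proved in Section~\ref{sec:flag}.

\section{Background on rook theory}

\subsection{Clique partitions}

It is convenient to work with the complement $H$ of $G$.

\begin{definition}
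For a graph $H$ with $n$ vertices, let $r_j(H)$ be the number of partitions of its vertices into $n-j$ cliques. If $d$ is the largest index with $r_d(H)\ne0$, put
\[
F_H(z)=\sum_{j=0}^d(-1)^jr_j(H)\,z^{d-j}.
\]
\end{definition}

Up to normalization, $F_H$ is known as the \emph{adjoint polynomial} of $H$, or the \emph{$\sigma$-polynomial} of $G$. We use three immediate facts. First, $F_H$ is multiplicative over the components of $H$, and isolated vertices contribute $1$. Second, the sum of its roots is $r_1(H)$, the number of edges. Third, every matching in $H$ has at most $d$ edges.

Let $I_\Gamma(y)=\sum_U y^{|U|}$ be the independence polynomial of a graph $\Gamma$, where $U$ runs over the independent sets. The next two statements are known, and we include their short proofs.

\begin{lemma}[see \cite{Cs13,GS}]\label{lem:indep}
If $\Gamma$ is nonempty and connected, then $I_\Gamma(-y)$ has a positive root, and its smallest positive root is simple.
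\end{lemma}

\begin{proof}
For a set $U$ of vertices write $J_U(y)=I_{\Gamma[U]}(-y)$, and let $\Gamma(v)$ be the set of neighbors of $v$. Let $y_0$ be the least positive number that is a root of some $J_U$. Then $J_U(y_0)\ge0$ for every $U$. Take $U$ minimal with $J_U(y_0)=0$. If $U$ is not the whole vertex set $W$, then some $v\notin U$ has a neighbor in $U$, and
\[
J_{U\cup\{v\}}(y_0)=J_U(y_0)-y_0J_{U\setminus\Gamma(v)}(y_0)<0,
\]
a contradiction. So $J_W(y_0)=0$, and $J_U(y_0)>0$ for all $U\ne W$. Hence $J_W'(y_0)=-\sum_vJ_{W\setminus(\Gamma(v)\cup\{v\})}(y_0)<0$.
\end{proof}

\begin{corollary}[Csikv\'ari~\cite{Cs12}]\label{cor:simple}
If $H$ is connected and has an edge, then the largest positive root of $F_H$ is simple.
\end{corollary}

\begin{proof}
Order the vertices of $H$, and call the larger end of an edge its head and the smaller end its tail. Define a graph $\Gamma$ on the edges of $H$. Two edges are non-adjacent in $\Gamma$ exactly when they are disjoint, or when they have the same head and their tails are adjacent in $H$. Joining each vertex to the largest vertex of its part is a bijection from partitions into $n-j$ cliques to independent sets of size $j$ in $\Gamma$. Thus $F_H(z)=z^dI_\Gamma(-1/z)$.

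Two edges that share a vertex are either adjacent in $\Gamma$, or both adjacent to the edge joining their tails. So $\Gamma$ is connected, and Lemma~\ref{lem:indep} applies.
\end{proof}

\subsection{Factorial rook polynomials}

Let $\U$ be the invertible linear map with $\U z^j=s(s+1)\cdots(s+j-1)$. Suppose that the vertices of $H$ are split into a set $A$ of $d$ \emph{rows} and an independent set of $m$ \emph{columns}. Rows may be adjacent to one another. When no two rows are adjacent, $H$ is a board whose cells are the edges. A partition into cliques has at least $m$ parts, so $r_j(H)=0$ for $j>d$. Define
\[
R_A(s)=\U\Big(\sum_{j=0}^d(-1)^jr_j(H)z^{d-j}\Big).
\]
For $\emptyset\ne J\subseteq A$, let $t_J$ be the number of columns adjacent to every row in $J$, and write $t_i=t_{\{i\}}$. For boards, the following is the M\"obius inversion described in~\cite[\S4]{CM}.

\begin{proposition}\label{prop:partition}
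We have
\begin{equation}\label{eq:partition}
R_A(s)=\sum_{\pi}\prod_{J\in\pi}\kappa_J\,(s-t_J),
\end{equation}
where $\pi$ runs over the set partitions of $A$. The $\kappa_J$ are integers with $|\kappa_J|\le2^{\binom{|J|}{2}}$, and $\kappa_J=1$ if $|J|=1$. If $H$ is a board, then $\kappa_J=(|J|-1)!$.
\end{proposition}

\begin{proof}
Let $G$ be the complement of $H$ and put $s=m-x$. By~\eqref{eq:P}, $P_G(x)=(-1)^d(x)_mR_A(s)$.

We can also color the columns first, in $(x)_m$ ways, and then apply inclusion--exclusion to the monochromatic edges of $G[A]$. The number of colors allowed for all rows of $J$ at once is $x-(m-t_J)=-(s-t_J)$. This gives~\eqref{eq:partition} with $\kappa_J=(-1)^{|J|-1}\sum_E(-1)^{|E|}$, where $E$ runs over the connected spanning edge sets of $G[J]$. For a complete graph, this value is $(|J|-1)!$.
\end{proof}

Singling out the part that contains a fixed row gives our counterpart of the recursion in~\cite{CMP}. Here $R_J$ refers to the sub-board with rows $J$, and $R_\emptyset=1$.

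\begin{corollary}\label{cor:rec}
For a board and a row $i\in A$,
\[
R_A(s)=\sum_{J\subseteq A\setminus\{i\}}(d-1-|J|)!\,(s-t_{A\setminus J})\,R_J(s).
\]
\end{corollary}

For a monic polynomial $f=s^d-E_1s^{d-1}+E_2s^{d-2}-\cdots$, put $\Var(f)=(1-1/d)E_1^2-2E_2$. This equals $\sum_i(\xi_i-\bar\xi)^2$, where the $\xi_i$ are the roots and $\bar\xi$ is their mean. In particular, it is invariant under translation.

\begin{lemma}\label{lem:var}
If $F=z^d-r_1z^{d-1}+r_2z^{d-2}-\cdots$ and $d\ge2$, then
\[
\Var(\U F)=\Var(F)-(d-1)r_1+O(d^4).
\]
\end{lemma}

\begin{proof}
For $\U F$ we have $E_1=r_1-\binom d2$ and $E_2=r_2-\binom{d-1}2r_1+O(d^4)$. Substitute these in the definition.
\end{proof}

\subsection{The heat operator}

Near a large number $T=S^2$, the map $\U$ is close to the heat operator $\Heat=\exp(\frac12\partial_u^2)$. For $f$ of degree $d$, write $\widehat f(u)=S^{-d}f(T+Su)$. In an identity between polynomials, an error term bounds each coefficient.

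\begin{lemma}\label{lem:heat}
If $F$ is monic of degree at most $17$, with all roots in $[T-4S,T+4S]$, then $\widehat{\U F}=\Heat\widehat F+O(1/S)$.
\end{lemma}

\begin{proof}
As formal series in $\lambda$, we have $\U e^{\lambda(z-T)/S}=e^{-\lambda S}(1-\lambda/S)^{-s}$. At $s=T+Su$, the logarithm of the right side is $\lambda u+\lambda^2/2$ plus a series with coefficients in $S^{-1}\mathbb{Q}[u,S^{-1}]$. Since $\Heat e^{\lambda u}=e^{\lambda u+\lambda^2/2}$, the map $\U$ sends $((z-T)/S)^j$ to $\Heat u^j+O(1/S)$ for $j\le17$. The coefficients of $\widehat F$ are bounded, so the claim follows.
\end{proof}

We end the section with a classical fact.

\begin{lemma}\label{lem:rolle}
If $f$ is monic and $\Heat f$ has only real roots, then $f$ has no repeated root.
\end{lemma}

\begin{proof}
If $\Heat f=\prod_i(u-\theta_i)$, then $f=\prod_i(u-\theta_i-\partial_u)\cdot1$. Now
\[
(u-\theta-\partial_u)g=-e^{(u-\theta)^2/2}\big(e^{-(u-\theta)^2/2}g\big)'.
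\]
By Rolle's theorem, this has $j+1$ distinct real roots whenever $g$ has $j$.
\end{proof}

\section{Boards with prescribed rook numbers}\label{sec:boards}

In this section we construct the boards needed for Theorem~\ref{thm:main}. The following example shows the constraint that the reduction exploits.

\begin{example}
The full $2\times m$ board has $F=(z-m)^2-m$ and $\U F=(s-m)(s-m+1)$. So the roots of $F$ are $2\sqrt m$ apart although the two rows are equal. More generally, by~\eqref{eq:partition}, a nearly full board has $\U F$ close to the real-rooted polynomial $\prod_i(s-t_i)$.
\end{example}

We prove a converse for four rows. No attempt is made to optimize exponents.

\begin{notation}\label{not:par}
In Sections~\ref{sec:boards} and~\ref{sec:red}, $N$ is an integer exceeding a sufficiently large absolute constant, and
\[
S=6N^{250},\qquad T=S^2,\qquad V=N^{11}S,\qquad m=T+8V.
\]
All implied constants are absolute.
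\end{notation}

\begin{proposition}\label{prop:realize}
Let $F\in\mathbb{Z}[z]$ be a monic quartic with $F\equiv z^4\pmod 6$. Suppose that $R=\U F$ has real roots $\xi_0,\dots,\xi_3\in[T-2S,T+2S]$, any two at least $S/N^2$ apart. Then there is a board in $[4]\times[m]$ whose rook numbers satisfy $\sum_j(-1)^jr_jz^{4-j}=F(z)$.
\end{proposition}

\begin{proof}
Let $A=\{0,1,2,3\}$. We describe a board by the numbers $n_I$, for $\emptyset\neq I\subseteq A$, of columns whose cells lie exactly in the rows $I$. Then $t_J=\sum_{I\supseteq J}n_I$, and this relation is invertible over $\mathbb{Z}$. We need $R_A=R$, with all $n_I\ge0$ and $\sum n_I\le m$. Any remaining columns are left empty.

\smallskip\noindent\textbf{1. An approximate solution.}
Choose multiples of $6$ of the form $t_i=\xi_i+h_i$, where
\begin{equation}\label{eq:h}
h_i=4V\sum_{j\ne i}\frac1{\xi_i-\xi_j}+O(1)=O(N^{13}).
\end{equation}
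Put $n_{\{i\}}=V+t_i-T$, put $n_I=V$ for $|I|=2,3$, and put $n_A=T-7V$. In this board row $i$ has $t_i$ cells, and $t_J$ equals $T-4V$, $T-6V$, $T-7V$ for $|J|=2,3,4$ respectively. Below, $R_J$ always refers to this board.

Evaluate~\eqref{eq:partition} at $s=\xi_i$. There are three kinds of terms.
\begin{itemize}
\item The partition into singletons contributes $-h_iR'(\xi_i)+O(N^{26}S^2)$.
\item The partition whose only non-singleton part is $\{i,j\}$ contributes $4VR'(\xi_i)/(\xi_i-\xi_j)+O(S^3)$, because $\xi_i-t_{\{i,j\}}=4V+O(S)$.
\item Every other partition has at most two parts, or has three parts including $\{i\}$. It contributes $O(N^{24}S^2)$.
\end{itemize}
By~\eqref{eq:h}, we get $R_A(\xi_i)=O(S^3)$.

All $t_J$ are multiples of $6$, so~\eqref{eq:partition} gives $R_A\equiv s(s+1)(s+2)(s+3)\equiv R\pmod6$. Therefore $\Delta=(R-R_A)/6$ is an integer polynomial of degree at most $3$, and $\Delta(\xi_i)=O(S^3)$.

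\smallskip\noindent\textbf{2. Expansion in sub-boards.}
We claim that
\begin{equation}\label{eq:expand}
\Delta=\sum_{J\subseteq\{1,2,3\}}y_JR_J\qquad\text{with integers } y_J=O(N^{10}S).
\end{equation}
Let $\|\cdot\|$ be the maximum modulus on $[T-3S,T+3S]$. Each $R_J$ is a monic integer polynomial of degree $|J|$, and $\|R_J\|=O(S^{|J|})$.

By Lagrange interpolation at the $\xi_i$, we have $\|\Delta\|=O(N^6S^3)$, and the coefficient of $s^3$ in $\Delta$ is $O(N^6)$. Take this coefficient as $y_{\{1,2,3\}}$. What remains is an integer polynomial of degree at most $2$ and norm $O(N^6S^3)$.

Next, let $J\subset\{1,2,3\}$ have two elements, and let $i\in\{1,2,3\}$. Then $R_J(t_i)=O(V)$ if $i\in J$, while $|R_J(t_i)|\ge S^2/(5N^4)$ if $i\notin J$. By diagonal dominance, the remainder is a real combination of these three polynomials with coefficients $O(N^{10}S)$. The coefficients sum to its coefficient of $s^2$, which is an integer. Round them to integers $y_J$ with the same sum, moving each by at most $1$. What remains is an integer polynomial of degree at most $1$ and norm $O(S^2)$.

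This in turn is a real combination of $R_{\{1\}}=s-t_1$ and $R_{\{2\}}=s-t_2$, with coefficients $O(N^2S)$ whose sum is an integer. Round these in the same way and put $y_{\{3\}}=0$. What remains is an integer $y_\emptyset=O(S)$. This proves~\eqref{eq:expand}.

\smallskip\noindent\textbf{3. Correction of one row.}
For each $J\subseteq\{1,2,3\}$, decrease $t_{A\setminus J}$ by the integer $6y_J/(3-|J|)!$. Keep $t_I$ fixed whenever $0\notin I$. By Corollary~\ref{cor:rec} with $i=0$, this changes $R_A$ into $R_A+6\Delta=R$. Each $n_I$ was at least $V-3S$ and changes by $O(N^{10}S)$, so it stays nonnegative. Finally, $\sum n_I=T+7V+O(N^{10}S)\le m$.
\end{proof}

\section{The reduction from numerical matching}\label{sec:red}

An instance of \textsc{Numerical 3-Dimensional Matching} consists of a positive integer $L$ and integers $a_i,b_i,c_i\in[1,L]$, for $1\le i\le k$, with total sum $kL$. It is \emph{solvable} if these numbers can be arranged in $k$ triples $(a,b,c)$, with one entry from each list, so that every triple has sum $L$. This problem is NP-complete even when the numbers are written in unary~\cite[Problem SP16]{GJ}.

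Given an instance, let $N$ be the largest of $k$, $L$ and a suitable absolute constant. We use Notation~\ref{not:par} and put $\varepsilon=N^{-3}$. Writing $\lfloor x\rfloor_6$ for the largest multiple of $6$ not exceeding $x$, define
\begin{align*}
\rho&=T+3S, &
\alpha(a)&=\Big\lfloor T+S\Big(-3+\tfrac43\varepsilon\big(a-L+\tfrac12\big)\Big)\Big\rfloor_6,\\
\beta(b)&=\Big\lfloor T+S\Big(\tfrac{\sqrt3}2+\tfrac{\varepsilon b}{4\sqrt3}\Big)\Big\rfloor_6, &
\gamma(c)&=\Big\lfloor T-S\Big(\tfrac{\sqrt3}2+\tfrac{\varepsilon c}{4\sqrt3}\Big)\Big\rfloor_6.
\end{align*}
Let $n=k(m+4)$, and define integers $r_j$ and polynomials $F$ and $P$ by
\begin{gather}
F(z)=(z-\rho)^k\prod_{i=1}^k(z-\alpha(a_i))(z-\beta(b_i))(z-\gamma(c_i))=\sum_{j=0}^{4k}(-1)^jr_jz^{4k-j},\notag\\
P(x)=\sum_{j=0}^{4k}r_j\,(x)_{n-j}.\label{eq:target}
\end{gather}
Since $n=O(N^{501})$, the coefficients of $P$ can be computed in time polynomial in $N$.

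The constants are chosen so that one coefficient detects the sum of a triple. For entries $a,b,c$ of the three lists, put $F_{abc}=(z-\rho)(z-\alpha(a))(z-\beta(b))(z-\gamma(c))$.

\begin{lemma}\label{lem:quartic}
We have $\Heat\widehat F_{abc}=u^4+q_3u^3+q_2u^2+q_1u+q_0$, where
\begin{equation}\label{eq:q}
q_3,\,q_1=O(N^{-2}),\qquad q_2=-\tfrac{15}4+O(N^{-2}),\qquad
q_0=\varepsilon\big(a+b+c-L+\tfrac12\big)+O(N^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
The roots of $\widehat F_{abc}$ are within $O(N^{-2})$ of $3,-3,\sqrt3/2,-\sqrt3/2$, and
\[
\Heat\big[(u^2-9)(u^2-\tfrac34)\big]=u^4-\tfrac{15}4u^2.
\]
This gives the estimates for $q_3,q_2,q_1$. In terms of the elementary symmetric functions of the roots, $q_0=e_4+e_2+3$. At the unperturbed roots this is $0$, and its derivative with respect to a root $r$ is $27/(4r)-r$. For $r=-3,\sqrt3/2,-\sqrt3/2$, the derivative is $3/4$, $4\sqrt3$, $-4\sqrt3$ respectively. Taylor's formula gives the estimate for $q_0$.
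\end{proof}

The next lemma says that any graph that could contribute to $P$ behaves like a nearly full board. We prove it at the end of the section.

\begin{lemma}\label{lem:rigid}
Let $H$ be a graph with at least one edge such that $F_H$ divides $F$.
\begin{enumerate}
\item[(i)] The graph $H$ has at least $T-5S$ vertices.
\item[(ii)] If $H$ has at most $T+9N^{12}S$ vertices, then $d=\deg F_H\le17$, and there are real numbers $\theta_i$ with $\Heat\widehat F_H=\prod_{i=1}^d(u-\theta_i)+O(N^{-4})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $P=P_{G(B)}$ for a board $B\subseteq[4k]\times[km]$ if the instance is solvable, and that the instance is solvable if $P$ is the chromatic polynomial of any graph.

\smallskip\noindent\textbf{From a solution to a board.}
Let $a+b+c=L$. By Lemmas~\ref{lem:heat} and~\ref{lem:quartic}, the coefficients of $\widehat{\U F_{abc}}$ satisfy~\eqref{eq:q}, with $q_0=\frac12N^{-3}+O(N^{-4})$. So this quartic is positive for $|u|\le N^{-2}$, negative for $1\le|u|\le3/2$, and positive at $u=\pm2$. It therefore has four roots in $[-2,2]$, any two at least $N^{-2}$ apart.

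The roots of $F_{abc}$ are multiples of $6$, so Proposition~\ref{prop:realize} gives a board in $[4]\times[m]$ for $F_{abc}$. Place the boards of the $k$ triples in disjoint rows and columns. The resulting board $B$ has rook numbers $r_j$, so $P_{G(B)}=P$.

\smallskip\noindent\textbf{From a graph to a solution.}
Suppose that $P=P_G$. By~\eqref{eq:P}, the complement $\overline G$ has $n$ vertices and $F_{\overline G}=F$. Consider the components of $\overline G$ that contain an edge.

The largest root of $F$ is $\rho$, with multiplicity $k$. By Corollary~\ref{cor:simple}, it occurs in $k$ different components, once in each. There are no further components with an edge, by Lemma~\ref{lem:rigid}(i) and the inequality $(k+1)(T-5S)>n$. By the same lower bound, each component has at most
\[
n-(k-1)(T-5S)\le T+9N^{12}S
\]
vertices. So Lemma~\ref{lem:rigid}(ii) applies to each component $H$.

We have $\widehat F_H=f+O(N^{-2})$, where $f$ is monic of degree at most $17$ with roots in $\{\pm3,\pm\sqrt3/2\}$. There are finitely many such $f$. If $f$ has a repeated root, then $\Heat f$ is not real-rooted, by Lemma~\ref{lem:rolle}. It then has positive distance from the closed set of monic real-rooted polynomials of its degree. For large $N$ this contradicts Lemma~\ref{lem:rigid}(ii).

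Thus $F_H$ has at most one root of each of the kinds $\alpha$, $\beta$, $\gamma$. There are $k$ components and $k$ roots of each kind. Hence each $F_H$ is some $F_{abc}$, and the components arrange the instance into $k$ triples.

Suppose that one of these triples has $a+b+c\le L-1$. By Lemmas~\ref{lem:quartic} and~\ref{lem:rigid}(ii), there is a real-rooted quartic $\prod_i(u-\theta_i)$ whose coefficients satisfy~\eqref{eq:q}. It has $q_0\le-\varepsilon/3$ and $q_2\le-3$. Therefore
\[
0\le q_0^2\sum_i\theta_i^{-2}=q_1^2-2q_0q_2\le O(N^{-4})-2N^{-3}<0,
\]
a contradiction. So every triple has sum at least $L$. Since the total is $kL$, every triple has sum exactly $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
For (a), use the symmetric function $X=\sum_jr_j\,j!\,(n-2j)!\,m_{2^j1^{n-2j}}$. If the instance is solvable, then $X=X_{G(B)}$ for the board $B$ above. Conversely, if $X=X_G$, then setting $x$ variables to $1$ and the others to $0$ gives $P_G=P$.

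For (b), use the numbers $r_j$ and the dimensions $4k$ and $km$. A board $B$ of these dimensions has these rook numbers exactly when $P_{G(B)}=P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $H$ have $h$ vertices, and let $d=\deg F_H$, so that $1\le d\le4N$. The roots of $F_H$ lie in $[T-4S,T+4S]$, so $H$ has $r_1(H)\ge d(T-4S)$ edges.

Let $A$ be the set of vertices of degree at least $2d+2$, and let $\nu$ be the size of a largest matching in $H-A$. Then
\begin{equation}\label{eq:cover}
|A|+\nu\le d.
\end{equation}
Indeed, otherwise we could start from that matching and greedily match vertices of $A$ until we had $d+1$ edges. Every edge of $H-A$ meets one of at most $2d$ matched vertices, so $H-A$ has at most $2d(2d+1)\le6d^2$ edges. Hence
\[
d(T-4S)\le|A|\,h+6d^2.
\]
Since $|A|\le d$, this proves (i).

Now assume $h\le T+9N^{12}S$. If $|A|\le d-1$, the last inequality gives $T=O(N^{13}S)$, which is false. So $|A|=d$, and $\nu=0$ by~\eqref{eq:cover}. Thus Proposition~\ref{prop:partition} applies with $A$ as the set of rows, and $R_A=\U F_H$.

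There are $T+O(N^{12}S)$ columns. The number of non-adjacent row--column pairs is at most $dh-d(T-4S)+d^2=O(N^{13}S)$. Consequently
\begin{equation}\label{eq:tJ}
t_J=T+O(N^{13}S)\qquad\text{for all }\emptyset\ne J\subseteq A.
\end{equation}

We next bound $d$, and may assume $d\ge2$. Expand~\eqref{eq:partition} in powers of $s-T$. Its top three coefficients involve only the partition into singletons, the $O(d^2)$ partitions with $d-1$ parts, and the $O(d^4)$ partitions with $d-2$ parts. For all of these the $\kappa_J$ are bounded. Compared with $\prod_i(s-t_i)$, the second coefficient therefore changes by $O(d^2)$, and the third by $O(d^3N^{13}S)$. The second coefficient itself is $O(dN^{13}S)$. It follows that
\[
\Var(R_A)=\sum_i(t_i-\bar t\,)^2+O(N^{16}S)\ge-O(N^{16}S).
\]
On the other hand, $\Var(F_H)\le16dT$. Lemma~\ref{lem:var} now gives
\[
(d-1)\,d\,(T-4S)\le16dT+O(N^{16}S),
\]
so $d\le17$.

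Finally, put $s=T+Su$ in~\eqref{eq:partition} and divide by $S^d$. The partition into singletons gives $\prod_i(u-\theta_i)$ with $\theta_i=(t_i-T)/S$. Every other partition has at most $d-1\le16$ parts. By~\eqref{eq:tJ}, it contributes $O(N^{13\cdot16}/S)=O(N^{-42})$. Lemma~\ref{lem:heat} completes the proof of (ii).
\end{proof}

\section{Face numbers of flag complexes}\label{sec:flag}

The reduction above uses a repeated extreme root to split a graph into $k$ components, and then imposes one inequality on each component. In this section we apply the same plan to independence polynomials.

If $I_\Gamma(y)=\sum_{j=0}^df_jy^j$ has degree $d\ge1$, then
\begin{equation}\label{eq:LW}
f_{d-1}\ge f_d^{(d-1)/d}.
\end{equation}
This follows from the Loomis--Whitney inequality~\cite{LW}, which says that for a finite $X\subset\mathbb{Z}^d$, the product of the sizes of its $d$ coordinate projections is at least $|X|^{d-1}$. We apply it to the independent $d$-sets, written as increasing tuples.

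\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Take an instance and an integer $N$ as in Section~\ref{sec:red}. Put $\lambda=N^{-126}$, $\eta=N^{-17}$ and $\tau=3N^{17}$. Give the numbers $a_i,b_i,c_i$ the respective weights
\[
1+(a_i-L)N^{-2}+\eta,\qquad-\tfrac13+b_iN^{-2},\qquad-\tfrac23+c_iN^{-2}.
\]
These $3k$ weights $w$ sum to $k\eta$. Consider the integer polynomial
\[
I(y)=(1+\tau y/\lambda)^k\prod_w(1+w\tau y+\tau^2y^2),
\]
whose linear coefficient is polynomial in $N$. We show that $I$ is an independence polynomial exactly when the instance is solvable.

Suppose that $I=I_\Gamma$. The quadratic factors have no real roots. By Lemma~\ref{lem:indep}, $\Gamma$ has exactly $k$ components, and the polynomial of each has one linear factor. If a component has $j$ quadratic factors of total weight $W$, then $d=2j+1$, $f_d=\tau^d/\lambda$ and $f_{d-1}=\tau^{d-1}(1+W/\lambda)$. So~\eqref{eq:LW} reads
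\[
\lambda+W\ge\lambda^{1/d}.
\]
The left sides are positive, and their sum over the components is $k(\lambda+\eta)\le2N^{-16}$. Since $\lambda^{1/9}=N^{-14}$, every component has $j\le3$, and hence $j=3$. Moreover $|W|\le2N^{-16}$. Each weight is within $O(1/N)$ of $1$, $-1/3$ or $-2/3$, so each component has one weight from each list. Then $W=(a+b+c-L)N^{-2}+\eta$, which forces $a+b+c=L$.

Conversely, let $w_1,w_2,w_3$ be the weights of a triple with sum $L$. The coefficients of $\prod_i(1+w_iy+y^2)$ are
\[
1,\quad\eta,\quad\tfrac{20}9+O(1/N),\quad\tfrac29+O(1/N),\quad\tfrac{20}9+O(1/N),\quad\eta,\quad1.
\]
So the coefficients $f_j$ of $(1+\tau y/\lambda)\prod_i(1+w_i\tau y+\tau^2y^2)$ satisfy $\eta\tau^j/\lambda\le f_j\le4\tau^j/\lambda$ for $1\le j\le7$. In particular,
\begin{equation}\label{eq:room}
f_j^{\,i/j}\le4\tau^iN^{108}\le4f_i/N\qquad(1\le i<j\le7).
\end{equation}

We build a graph with exactly $f_j$ cliques of size $j$, treating $j=7,6,\dots,1$ in turn. By the Hilbert--Waring theorem, the number of $j$-cliques still missing, if nonnegative, is a sum of boundedly many $j$-th powers $x^j$. For each of them, add a disjoint complete $j$-partite graph with parts of size $x$. This creates no larger cliques, and creates $O(f_j^{\,i/j})$ cliques of each size $i<j$. By~\eqref{eq:room}, the number of missing cliques is nonnegative at every stage.

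The complement of this graph has independence polynomial $\sum_jf_jy^j$. The disjoint union of these complements, over the $k$ triples of a solution, has independence polynomial $I$.
\end{proof}

\section{Open problems}

Recognizing chromatic polynomials lies in $\mathrm{NP}^{\#\mathrm{P}}$, since one can guess a graph and count its colorings with $0,\dots,n$ colors. We do not know whether the problem lies in NP, or whether it is also coNP-hard.

Our graphs are very dense, and the proof says nothing about recognizing the chromatic polynomials of planar or of bipartite graphs. For Ferrers boards, the factorization theorem of Goldman--Joichi--White~\cite{GJW} makes problem (b) of Corollary~\ref{cor:others} easy. Skew shapes are a natural next case.

\begin{thebibliography}{99}\small

\bibitem{Bir} G. D. Birkhoff, A determinant formula for the number of ways of coloring a map, \emph{Ann. of Math.} 14 (1912), 42--46.

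\bibitem{Bohn} A. Bohn, Chromatic polynomials of complements of bipartite graphs, arXiv:1103.1355.

\bibitem{CM} P. J. Cameron and K. Morgan, Algebraic properties of chromatic roots, \emph{Electron. J. Combin.} 24 (2017), P1.21.

\bibitem{CMP} L. Colmenarejo, A. H. Morales and G. Panova, Chromatic symmetric functions of Dyck paths and $q$-rook theory, arXiv:2012.00913.

\bibitem{Cs12} P. Csikv\'ari, Two remarks on the adjoint polynomial, \emph{European J. Combin.} 33 (2012), 583--591.

\bibitem{Cs13} P. Csikv\'ari, Note on the smallest root of the independence polynomial, \emph{Combin. Probab. Comput.} 22 (2013), 1--8.

\bibitem{Fro} A. Frohmader, Face vectors of flag complexes, \emph{Israel J. Math.} 164 (2008), 153--164.

\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{GJW} J. R. Goldman, J. T. Joichi and D. E. White, Rook theory I: Rook equivalence of Ferrers boards, \emph{Proc. Amer. Math. Soc.} 52 (1975), 485--492.

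\bibitem{GS} M. Goldwurm and M. Santini, Clique polynomials have a unique root of smallest modulus, \emph{Inform. Process. Lett.} 75 (2000), 127--132.

\bibitem{Huh} J. Huh, Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs, \emph{J. Amer. Math. Soc.} 25 (2012), 907--927.

\bibitem{Jac} B. Jackson, A zero-free interval for chromatic polynomials of graphs, \emph{Combin. Probab. Comput.} 2 (1993), 325--336.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990), 35--53.

\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{Read} R. C. Read, An introduction to chromatic polynomials, \emph{J. Combin. Theory} 4 (1968), 52--71.

\bibitem{St95} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

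\bibitem{St96} R. P. Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{StSt} R. P. Stanley and J. R. Stembridge, On immanants of Jacobi--Trudi matrices and permutations with restricted position, \emph{J. Combin. Theory Ser. A} 62 (1993), 261--279.

\bibitem{Whi} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\bibitem{Wilf} H. S. Wilf, Which polynomials are chromatic?, in \emph{Colloquio Internazionale sulle Teorie Combinatorie} (Rome, 1973), Accad. Naz. Lincei, 1976.

\end{thebibliography}

\end{document}
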